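\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\thab}{\vartheta\genfrac{[}{]}{0pt}{}{\alpha}{\beta}}

\begin{document}
\title{A Short Proof of the Sewing Formulas\\ for the Szeg\"o Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Tuite and Zuevsky for the Szeg\"o
kernel on a Riemann surface obtained by joining two surfaces or by attaching a
handle. Both formulas come from comparing Laurent coefficients on the two sides
of the neck. They hold throughout the sewing domain wherever the sewn kernel
exists, and this is exactly where the infinite matrix in them is invertible.
Two genus two examples show that this condition cannot be dropped.
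\end{abstract}

\section{Introduction}

Our aim is to give a direct proof of the main result of Tuite and Zuevsky
\cite[Theorems 3.6 and 4.6]{TZ}, which expresses the Szeg\"o kernel $S'$ of a
sewn Riemann surface through a kernel $S$ on the surface before sewing. In both
of their sewing schemes the result has the shape
\begin{equation}\label{main}
S'(x,y)=S(x,y)+h(x)\,\Xi\,(I-F\Xi)^{-1}\bar h^T(y),
\end{equation}
where $h$, $\bar h$ and $F$ are moments of $S$, and $\Xi$ is a constant matrix.
The proof in \cite{TZ}, the only one known to us, starts from the variational
formulas of Yamada \cite{Y} and Mason and Tuite \cite{MT}. It determines how the
theta function and the prime form degenerate, derives two integral equations,
expresses $S'$ through its own double moments, and then solves for those
moments. We need none of these steps. Instead we fix $y$ and show that the
singular and regular Laurent coefficients $u$, $v$ of $S'(\cdot,y)$ in the neck
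satisfy
\begin{equation}\label{three}
u=\Xi v,\qquad v=\bar h^T(y)+Fu,\qquad S'(\cdot,y)=S(\cdot,y)+hu.
\end{equation}
The first equation is the sewing relation. The other two hold because a
half-form on the unsewn surface is determined by its singular parts. Eliminating
$u$ and $v$ gives \eqref{main}.

The underlying ideas have a long history. Describing the sections outside a disk
as the graph of an operator on Laurent coefficients belongs to the Grassmannian
picture of Segal and Wilson \cite{SW} and to the operator formalism \cite{AGMV};
see also \cite{Z},\cite{Te} for the gluing of half-forms. Closest in method are
Grushevsky, Krichever and Norton \cite{GKN} and Hu and Norton \cite{HN}, who
match abelian differentials across a neck by means of a kernel on the unsewn
surface. Gluing equations on supercurves are solved order by order in
\cite{FKP}. Fredholm determinants which detect the solvability of a gluing
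problem are familiar from Riemann--Hilbert theory, e.g.\ \cite{CGL},\cite{BR}.
Our contribution is to observe that an elementary version of these ideas proves
\eqref{main} and determines its exact range.

\medskip
Section \ref{Sect_Szego} collects the classical facts that we use.

\medskip
Section \ref{Sect_eps} treats the \emph{$\epsilon$-formalism}, in which two
surfaces are joined along coordinate disks of radii $r_1,r_2$. With $Q=F\Xi$, we
prove in Theorem \ref{Th_eps} that for every $0<|\epsilon|<r_1r_2$ the kernel
$S'$ exists if and only if $I-Q$ is invertible, and that \eqref{main} then
holds. Theorem \ref{Th_det} concerns $\sum Q^n$ and $\det(I-Q)$. These are
stated in \cite[Proposition 3.5, Theorem 3.9]{TZ} to be respectively convergent
and non-zero for all $|\epsilon|<r_1r_2$. We prove this for sufficiently small
radii, and more generally whenever $S'$ exists for all such $\epsilon\ne0$. An
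example shows that it can fail for arbitrary coordinate disks.

\medskip
Section \ref{Sect_rho} treats the \emph{$\rho$-formalism}, in which a handle is
attached. After a change of local frames the same argument gives Theorem
\ref{Th_rho}. We end with the case $\kappa=-\half$, where the formula of
\cite{TZ} needs a small adjustment, and with a second example.

\section{Twisted Half-Forms and the Szeg\"o Kernel}\label{Sect_Szego}

Let $\Sigma$ be a compact Riemann surface of genus $g$, with a canonical basis
of smooth simple cycles $a_j,b_j$. Let $\nu=(\nu_j)$ be the holomorphic 1-forms
with $\oint_{a_i}\nu_j=2\pi i\delta_{ij}$, let $\Omega$ be the period matrix,
and let $E(x,y)\sim(x-y)dx^{-\half}dy^{-\half}$ be the prime form
\cite{F},\cite{Mu}. For $\alpha,\beta\in\mathbb R^g$ put
\[
\thab(z)=\sum_{m\in\mathbb Z^g+\alpha}
\exp\bigl(i\pi\, m.\Omega.m+m.(z+2\pi i\beta)\bigr).
\]
Let $\Delta$ be the square root of the canonical bundle with characteristic
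zero. A \emph{twisted half-form}, or simply a \emph{form}, is a multivalued
section of $\Delta$ with multipliers $-\phi_j=e^{2\pi i\alpha_j}$ along $a_j$
and $-\theta_j=e^{-2\pi i\beta_j}$ along $b_j$. The Szeg\"o kernel
\[
S^{(g)}(x,y)=\frac{\thab\left(\int_y^x\nu\right)}{\thab(0)\,E(x,y)}
\]
\emph{exists} when $\thab(0)\neq0$. It is a form in $x$ and has the inverse
multipliers in $y$. Its only singularity is on the diagonal, where
\begin{equation}\label{pole}
S^{(g)}(x,y)=\left[\frac1{x-y}+\text{holomorphic}\right]dx^\half dy^\half .
\end{equation}

\begin{lemma}\label{L_exist}
The Szeg\"o kernel exists if and only if every holomorphic form on $\Sigma$ is
zero.
\end{lemma}

\begin{proof}
If $S^{(g)}$ exists and $f$ is a holomorphic form, then $S^{(g)}(x,\cdot)f$ is a
single-valued 1-form whose only residue is $-f(x)$. Hence $f=0$. The converse is
Riemann's vanishing theorem: if $\thab(0)=0$, the corresponding line bundle of
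degree $g-1$ has a non-zero holomorphic section \cite[Chapter I]{F}.
\end{proof}

The next standard fact justifies the convention that a sewn surface inherits its
characteristics from the pieces. Given a square root of the canonical bundle and
a smooth simple closed curve $\gamma$ with parameter $t$, put $q(\gamma)=0$ if
$dt^\half$ changes sign after one circuit, and $q(\gamma)=1$ otherwise. Thus
$q=0$ on the boundary of a disk.

\begin{lemma}\label{L_spin}
For $\Delta$ we have $q(a_j)=q(b_j)=0$ for all $j$.
\end{lemma}

\begin{proof}
Twist $\Delta$ by a half-integer characteristic. Modulo 2, the dimension of its
space of holomorphic sections is $\sum_j(q(a_j)+2\alpha_j)(q(b_j)+2\beta_j)$ by
\cite{A},\cite{J}, and is $4\alpha.\beta$ by Riemann's theorem
\cite[Chapter I]{F}. These agree for all $\alpha,\beta$ only if
$q(a_j)=q(b_j)=0$.
\end{proof}

We also use the basic theory of a trace class operator $Q$ on $\ell^2$
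\cite[Chapter 3]{Si}. The operator $I-Q$ is invertible if and only if it is
injective, and if and only if $\det(I-Q)\ne0$. The determinant is holomorphic in
$Q$ for the trace norm, and equals $\exp(-\sum_{n\ge1}\mathrm{Tr}\,Q^n/n)$ when
$\|Q\|<1$. The trace norm of a matrix is at most the sum of the absolute values
of its entries.

\section{The Sewing Formula for Two Surfaces}\label{Sect_eps}

\subsection{The $\epsilon$-Formalism}

Let $\Sigma=\Sigma^{(g_1)}\sqcup\Sigma^{(g_2)}$ and assume, as in \cite{TZ},
that both kernels $S^{(g_a)}$ exist. Let $S(x,y)$ equal $S^{(g_a)}(x,y)$ if
$x,y\in\Sigma^{(g_a)}$, and $0$ if $x,y$ lie on different components. We write
$\bar1=2$ and $\bar2=1$.

Let $z_a$ be a coordinate centered at $p_a\in\Sigma^{(g_a)}$ and defined on a
neighborhood of the disk $|z_a|\le r_a$. The basis cycles are drawn outside
these disks. For $0<|\epsilon|<r_1r_2$, delete the smaller disks
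$|z_a|\le|\epsilon|/r_{\bar a}$ to obtain
$\widehat\Sigma=\widehat\Sigma^{(g_1)}\sqcup\widehat\Sigma^{(g_2)}$. Gluing the
remaining annuli $\mathcal A_1,\mathcal A_2$ by $z_1z_2=\epsilon$ gives
$\Sigma'=\Sigma^{(g_1+g_2)}$. It carries the inherited cycles and multipliers,
and we write $S'=S^{(g_1+g_2)}$.

We may assume that $r_1=r_2=r$. Indeed, replacing $(z_1,z_2)$ by
$(\lambda z_1,z_2/\lambda)$ with $\lambda>0$ preserves $\Sigma'$, and merely
conjugates the matrix $Q$ below by a diagonal matrix which cancels from
\eqref{main}. Put
\[
w_a=z_a/\epsilon^\half,\qquad R=r/|\epsilon|^\half>1.
\]
Now the disks are $|w_a|\le R$ and the sewing relation is $w_1w_2=1$. Cutting
$\Sigma'$ along the circle $|w_1|=1$ leaves
\[
\Sigma^\circ=\Sigma\setminus\bigl(\{|w_1|\le1\}\cup\{|w_2|\le1\}\bigr).
\]

By Lemma \ref{L_spin}, the bundles $\Delta$ of $\Sigma$ and $\Sigma'$ agree
along cycles generating $H_1(\widehat\Sigma)$, so we identify them over
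$\widehat\Sigma$. On the neck, $dw_2^\half=\xi w_1^{-1}dw_1^\half$ with
$\xi^2=-1$.\footnote{Changing the identification by a sign on
$\widehat\Sigma^{(g_2)}$ reverses $\xi$. We define $\xi$ so as to obtain
\cite[Theorem 3.6]{TZ} as printed. The relation between the $dz_a^\half$
displayed in \cite[Section 3]{TZ} has the opposite sign.} A form on $\Sigma'$,
written on $\mathcal A_a$ as $f_a(w_a)dw_a^\half$, is therefore glued by the
rule
\begin{equation}\label{glue}
f_1(w)=\xi w^{-1}f_2(1/w).
\end{equation}

The weighted moments of \cite{TZ} are just the Taylor coefficients of $S$ in the
coordinates $w_a$:
\begin{align}
S(x,w_a)&=\sum_{k\ge1}h_a(k,x)\,w_a^{k-1}dw_a^\half,\label{hdef}\\
S(w_a,y)&=\sum_{k\ge1}\bar h_a(k,y)\,w_a^{k-1}dw_a^\half,\label{hbardef}\\
S(x,y)&=\Bigl[\frac{\delta_{ab}}{x-y}
+\sum_{k,l\ge1}F_{ab}(k,l)\,x^{k-1}y^{l-1}\Bigr]dx^\half dy^\half.\label{Fdef}
\end{align}
In \eqref{Fdef}, $x$ and $y$ are values of $w_a$ and $w_b$. We regard
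$h(x),\bar h(y)$ as row vectors indexed by $(a,k)$, abbreviate $F_a=F_{aa}$, and
set
\[
F=\begin{pmatrix}F_1&0\\0&F_2\end{pmatrix},\quad
\Xi=\begin{pmatrix}0&\xi I\\ \xi^{-1}I&0\end{pmatrix},\quad
Q=F\Xi=\begin{pmatrix}0&\xi F_1\\-\xi F_2&0\end{pmatrix}.
\]

Let $m_a(x)=|w_a(x)|$ on the disk about $p_a$, and $m_a(x)=R$ elsewhere.
Cauchy's inequality gives, locally uniformly in $x$,
\begin{equation}\label{hbound}
h_a(k,x),\ \bar h_a(k,x)=O(\sigma^{-k})\qquad\text{for any }0<\sigma<m_a(x).
\end{equation}
Also, $F_{ab}(k,l)$ is $\epsilon^{\half(k+l-1)}$ times a Taylor coefficient of
the regular part of $S$ in the coordinates $z_a,z_b$. That is a fixed function,
holomorphic on the closed bidisk of radius $r$. Hence
\begin{equation}\label{Fbound}
|F_{ab}(k,l)|\le CR^{1-k-l},
\end{equation}
with $C$ independent of $\epsilon$. In particular $Q$ is of trace class on
$\ell^2$.

\subsection{Matching Laurent Coefficients}\label{Sub_match}

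A form $f$ on $\Sigma^\circ$ with at most finitely many poles has a Laurent
expansion
\[
f=\sum_{k\ge1}\bigl(u_a(k)\,w_a^{-k}+v_a(k)\,w_a^{k-1}\bigr)dw_a^\half
\]
just outside each circle $|w_a|=1$. We call the column vectors $u$ and $v$ its
\emph{singular} and \emph{regular coefficients}.

\begin{proposition}\label{P_glue}
$f$ continues holomorphically across the cut in $\Sigma'$ if and only if
$u=\Xi v$. In that case $u,v\in\ell^2$.
\end{proposition}

\begin{proof}
The Laurent series of $f_1(w)$ converges just outside the unit circle, and
\[
\xi w^{-1}f_2(1/w)=\sum_{k\ge1}\bigl(\xi v_2(k)\,w^{-k}+\xi u_2(k)\,w^{k-1}\bigr)
\]
converges just inside it. The equation $u=\Xi v$ says that the two series have
the same coefficients. This is necessary by \eqref{glue}. It is sufficient
because a Laurent series which converges on both sides of the circle converges
on an annulus containing it. Its coefficients then decay geometrically.
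\end{proof}

\begin{proposition}\label{P_sing}
For $u\in\ell^2$, the sum $hu$ is the unique holomorphic form on $\Sigma^\circ$
with singular coefficients $u$. Its regular coefficients are $Fu$.
\end{proposition}

\begin{proof}
Since $m_a>1$ on $\Sigma^\circ$, the sum converges there locally uniformly by
\eqref{hbound}. Its Laurent coefficients may thus be computed term by term. They
are $u$ and $Fu$, because \eqref{hdef} and \eqref{Fdef} give
\[
h_b(l,w_a)=\Bigl(\delta_{ab}\,w_a^{-l}
+\sum_{k\ge1}F_{ab}(k,l)\,w_a^{k-1}\Bigr)dw_a^\half .
\]
The difference of two holomorphic forms with the same singular coefficients
extends holomorphically to $\Sigma$, so it vanishes by Lemma \ref{L_exist}.
\end{proof}

\begin{proposition}\label{P_ker}
The map $v\mapsto h\Xi v$ is an isomorphism from $\ker(I-Q)$ onto the space of
holomorphic forms on $\Sigma'$.
\end{proposition}

\begin{proof}
By Propositions \ref{P_glue} and \ref{P_sing}, these forms are exactly the sums
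$hu$ with $u\in\ell^2$ and $u=\Xi Fu$, and $u$ is determined by $hu$. Put
$u=\Xi v$.
\end{proof}

\begin{theorem}\label{Th_eps}
Let $0<|\epsilon|<r_1r_2$. Then $S^{(g_1+g_2)}$ exists if and only if $I-Q$ is
invertible. In that case, for $x\in\widehat\Sigma^{(g_a)}$ and
$y\in\widehat\Sigma^{(g_b)}$,
\begin{equation}\label{epsformula}
S^{(g_1+g_2)}(x,y)=\delta_{ab}S^{(g_a)}(x,y)
+h_a(x)\left(\Xi(I-Q)^{-1}\right)_{ab}\bar h_b^T(y),
\end{equation}
where
\begin{equation}\label{blocks}
\Xi(I-Q)^{-1}=\begin{pmatrix}
(I-F_2F_1)^{-1}F_2&\xi(I-F_2F_1)^{-1}\\
-\xi(I-F_1F_2)^{-1}&(I-F_1F_2)^{-1}F_1\end{pmatrix}.
\end{equation}
\end{theorem}

The double sum in \eqref{epsformula} converges absolutely and locally uniformly,
except when $x\in\mathcal A_a$, $y\in\mathcal A_{\bar a}$ and
$|z_a(x)z_{\bar a}(y)|\le|\epsilon|$. This region contains the pole at which $x$
and $y$ are sewn together. There the single term $h\Xi\bar h^T$ is understood by
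meromorphic continuation.

\begin{proof}
The first assertion follows from Lemma \ref{L_exist} and Proposition
\ref{P_ker}, since $I-Q$ is invertible as soon as it is injective.

Fix $y\in\Sigma^\circ$, and let $u,v$ be the coefficients of $S'(\cdot,y)$. By
Proposition \ref{P_glue} they lie in $\ell^2$ and $u=\Xi v$. By \eqref{pole} the
form $S'(\cdot,y)-S(\cdot,y)$ is holomorphic on $\Sigma^\circ$, and by
\eqref{hbardef} its coefficients are $u$ and $v-\bar h^T(y)$. Proposition
\ref{P_sing} now gives the other two equations of \eqref{three}. Hence
\[
(I-Q)v=\bar h^T(y),\qquad S'(\cdot,y)=S(\cdot,y)+h\Xi v,
\]
which is \eqref{epsformula} for $x,y\in\Sigma^\circ$.

To pass to $\widehat\Sigma$, note that the entries of
\[
\Xi(I-Q)^{-1}-\Xi=\Xi\bigl(Q+Q(I-Q)^{-1}Q\bigr)
\]
are $O(R^{-k-l})$ by \eqref{Fbound} and the Cauchy--Schwarz inequality. As
$m_a>1/R$ on $\widehat\Sigma$, their contribution converges on all of
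$\widehat\Sigma\times\widehat\Sigma$ by \eqref{hbound}. The remaining term
$h\Xi\bar h^T$ converges where $m_a(x)m_{\bar a}(y)>1$ for $a=1,2$. Moving $x$
and $y$ radially outwards joins any point of this region to
$\Sigma^\circ\times\Sigma^\circ$, so the identity theorem applies.

Finally, $\mathrm{diag}(I,-I)$ conjugates $I-Q$ to $I+Q$. So $I-Q^2$ is
invertible and $(I-Q)^{-1}=(I-Q^2)^{-1}(I+Q)$. Since
$Q^2=\mathrm{diag}(F_1F_2,F_2F_1)$, this gives \eqref{blocks}.
\end{proof}

The geometric series and the determinant need no further estimates.

\begin{theorem}\label{Th_det}
\begin{enumerate}
\item[(i)] $(I-Q)^{-1}=\sum_{n\ge0}Q^n$ in operator norm for small $|\epsilon|$,
hence for all $|\epsilon|<r_1r_2$ if the radii are sufficiently small.
\item[(ii)] $\det(I-Q)=\det(I-F_1F_2)$ is holomorphic in $\epsilon$ for
$|\epsilon|<r_1r_2$. Its zeros are exactly the $\epsilon\neq0$ for which
$S^{(g_1+g_2)}$ does not exist.
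\item[(iii)] On any disk $|\epsilon|<\epsilon_0\le r_1r_2$ without such zeros,
$\sum_{n\ge0}Q^n$ converges to $(I-Q)^{-1}$ as a power series in
$\epsilon^\half$, which is the sense used in \cite{TZ}.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{Fbound}, $Q$ is a power series in $\epsilon^\half$ without constant
term, convergent in trace norm for $|\epsilon|<r_1r_2$. This gives (i). It also
gives (iii), since $(I-Q)^{-1}$ is holomorphic in $\epsilon^\half$ wherever it
exists, and its Taylor series is found from (i). The two determinants in (ii)
agree by block elimination. They are even in $\epsilon^\half$, because changing
its sign conjugates $F_1F_2$ by $\mathrm{diag}((-1)^k)$. Their zeros are given
by Theorem \ref{Th_eps}.
\end{proof}

\subsection{Two Tori near the Odd Characteristic}\label{Sub_tori}

We show that zeros do occur. Take two copies of $\mathbb C/\Lambda$, where
$\Lambda=2\pi i(\mathbb Z\tau\oplus\mathbb Z)$, with flat coordinates and any
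fixed embedded disks $|z_a|\le r$. On both choose $\alpha=\half$ and
$\beta=\half+\mu/2\pi i$, with $\mu\neq0$ small and imaginary. Write
$E(x,y)=K(x-y)dx^{-\half}dy^{-\half}$. Then
$S^{(1)}(x,y)=P_1(x-y)dx^\half dy^\half$, where
\begin{equation}\label{kronecker}
P_1(z)=\frac{K(z+\mu)}{K(z)K(\mu)}=\frac1z+\frac1\mu+H(z,\mu).
\end{equation}
The quotient has residue $1$ along both $z=0$ and $\mu=0$. So $H$ is jointly
holomorphic for $z\notin\Lambda\setminus\{0\}$ and $\mu$ near $0$.

Put $\epsilon^\half=s\mu$ and let $\mu\to0$. The estimate \eqref{Fbound},
applied to $H$, shows that $F_a\to s\Pi$ in trace norm, uniformly for bounded
$s$. Here $\Pi$ is the projection on the index $k=1$. Thus
\[
\det(I-Q)\longrightarrow1-s^2 .
\]
By Hurwitz's theorem, $\det(I-Q)$ has a zero at $\epsilon=\mu^2(1+o(1))$, which
lies in $|\epsilon|<r_1r_2$ for small $\mu$. At that point neither $(I-Q)^{-1}$
nor $S^{(2)}$ exists. This is consistent with \cite[Theorem 5.11]{TZ1}, where
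$\det(I-Q)$ is related to the genus two theta constant.

\section{The Sewing Formula for a Handle}\label{Sect_rho}

\subsection{The $\rho$-Formalism}

Now take two disjoint disks on one surface $\Sigma=\Sigma^{(g)}$, and sew by
$z_1z_2=\rho$ with $0<|\rho|<r_1r_2$ to obtain $\Sigma'=\Sigma^{(g+1)}$. Define
$\widehat\Sigma$, $\Sigma^\circ$, $w_a$ and $R$ as before, with $\rho$ in place
of $\epsilon$. The cycle $a_{g+1}$ circles $p_2$ anticlockwise. The cycle
$b_{g+1}$ is a path in $\widehat\Sigma$ from a point of $\mathcal A_1$ to the
corresponding point of $\mathcal A_2$, avoiding the old cycles. Branches on
$\mathcal A_2$ are obtained from those on $\mathcal A_1$ by continuation along
this path. We choose logarithms with $\log z_1+\log z_2=\log\rho$ at its ends,
and let the path move continuously with $\log\rho$.

Write the two new multipliers as $-\phi_{g+1}=e^{2\pi i\kappa}$ and
$-\theta_{g+1}=-\theta$. We allow any real $\kappa$, and put $\kappa_1=\kappa$,
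$\kappa_2=-\kappa$ and $k_a=k+\kappa_a$. The starting kernel, introduced in
\cite{TZ}, is built from genus $g$ data:
\begin{equation}\label{Skappa}
S^{(g)}_\kappa(x,y)=
\left(\frac{E(x,p_2)E(y,p_1)}{E(x,p_1)E(y,p_2)}\right)^{\kappa}
\frac{\thab\left(\int_y^x\nu+\kappa\int_{p_1}^{p_2}\nu\right)}
{\vartheta_\kappa\,E(x,y)}.
\end{equation}
Here $\vartheta_\kappa=\thab\bigl(\kappa\int_{p_1}^{p_2}\nu\bigr)$ is assumed to
be non-zero, and the path from $p_1$ to $p_2$ follows $b_{g+1}$.

\subsection{A Change of Frames}

The old cycles and $a_{g+1}$ generate $H_1(\widehat\Sigma)$, and $a_{g+1}$
bounds a disk in $\Sigma$. So Lemma \ref{L_spin} again identifies the two
bundles $\Delta$ over $\widehat\Sigma$. By a form on $\Sigma$ we now mean a
multivalued section of $\Delta$ on $\Sigma\setminus\{p_1,p_2\}$ with the old
multipliers and with multiplier $e^{2\pi i\kappa}$ around $p_2$. Introduce the
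frames
\[
e_a=w_a^{-\kappa_a}dw_a^\half,\qquad e_a^*=w_a^{\kappa_a}dw_a^\half .
\]
Near $p_a$ a form is $f=f_a(w_a)e_a$ with $f_a$ single-valued. We call $f$
holomorphic at $p_a$ if $f_a$ is.

\begin{proposition}\label{P_kappa}
$S^{(g)}_\kappa(x,y)$ is a form in $x$ and has the inverse multipliers in $y$.
With the frames $e_a$ in $x$ and $e_b^*$ in $y$, it is holomorphic on
$\Sigma\times\Sigma$ apart from the pole \eqref{pole}. Every holomorphic form on
$\Sigma$ is zero.
\end{proposition}

\begin{proof}
When $x$ traverses $b_j$ with $j\le g$, the first factor of \eqref{Skappa} is
multiplied by $\exp(\kappa\int_{p_1}^{p_2}\nu_j)$, and the shift in the theta
function contributes the inverse factor. Neither affects $a_j$. So the old
multipliers are those of a Szeg\"o kernel, and likewise in $y$.

The first factor is $N(x)^\kappa/N(y)^\kappa$, where
$N=E(\cdot,p_2)/E(\cdot,p_1)$ has a simple zero at $p_2$, a simple pole at
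$p_1$, and no other zeros or poles. On the disk about $p_a$, therefore,
$N^\kappa$ is $w_a^{-\kappa_a}$ times a non-vanishing holomorphic function. This
gives the second assertion. Since $e_ae_a^*=dw_a$, the residue argument of Lemma
\ref{L_exist} applies to $S^{(g)}_\kappa(x,\cdot)f$ and gives the third.
\end{proof}

The moments of \cite{TZ}, with the labeling used there, are the Taylor
coefficients in these frames:
\begin{align*}
S^{(g)}_\kappa(x,w_a)&=\sum_{k\ge1}h_a(k,x)\,w_a^{k-1}e_a^*,\\
S^{(g)}_\kappa(w_a,y)&=\sum_{k\ge1}\bar h_{\bar a}(k,y)\,w_a^{k-1}e_a,\\
S^{(g)}_\kappa(x,y)&=\Bigl[\frac{\delta_{ab}}{x-y}
+\sum_{k,l\ge1}G_{\bar ab}(k,l)\,x^{k-1}y^{l-1}\Bigr]e_a(x)\,e_b^*(y).
\end{align*}
Returning to the coordinates $z_a$ shows that $G_{ab}(k,l)$ is a constant times
$\rho^{\half(k_a+l_b-1)}$. As before, Cauchy's inequality gives \eqref{hbound}
and
\begin{equation}\label{Gbound}
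|G_{ab}(k,l)|\le CR^{1-k_a-l_b},
\end{equation}
with $C$ independent of $\rho$.

As in \cite[Section 4]{TZ}, define $\xi=\pm\sqrt{-1}$ by the relation
$dw_2^\half=-\xi w_1^{-1}dw_1^\half$ in the bundle $\Delta$ of $\Sigma'$. Since
$w_2^{\kappa}=w_1^{-\kappa}$, we have $e_2=-\xi w_1^{-1}e_1$. The multiplier
along $b_{g+1}$ requires $f_2e_2=-\theta f_1e_1$, that is,
\begin{equation}\label{gluerho}
f_1(w)=\xi\theta^{-1}w^{-1}f_2(1/w).
\end{equation}
This is \eqref{glue} with $\xi\theta^{-1}$ in place of $\xi$. Put
\[
D^\theta=\begin{pmatrix}\theta^{-1}I&0\\0&-\theta I\end{pmatrix},\qquad
T=\xi GD^\theta,\qquad P=\begin{pmatrix}0&I\\I&0\end{pmatrix}.
\]

\begin{theorem}\label{Th_rho}
Let $0<|\rho|<r_1r_2$ and $\vartheta_\kappa\ne0$. Then $S^{(g+1)}$ exists if and
only if $I-T$ is invertible. In that case, for $x,y\in\widehat\Sigma$,
\begin{equation}\label{rhoformula}
S^{(g+1)}(x,y)=S^{(g)}_\kappa(x,y)+\xi\,h(x)D^\theta(I-T)^{-1}\bar h^T(y),
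\end{equation}
with convergence as in Theorem \ref{Th_eps}. The determinant $\det(I-T)$ is
holomorphic in $\log\rho$ and vanishes exactly where $S^{(g+1)}$ does not exist.
If $|\kappa|<\half$, then $(I-T)^{-1}=\sum_{n\ge0}T^n$ in operator norm for
small $|\rho|$.
\end{theorem}

\begin{proof}
Apart from the block computation \eqref{blocks}, the proofs of Propositions
\ref{P_glue}--\ref{P_ker} and Theorem \ref{Th_eps} used only the following facts
about $\Sigma$, $S$ and the gluing:
\begin{enumerate}
\item[(a)] $S(\cdot,y)$ is a form with the sole pole \eqref{pole}, and $\Sigma$
has no non-zero holomorphic form;
\item[(b)] the expansions \eqref{hdef}--\eqref{Fdef} hold, together with
\eqref{hbound} and the bound $F_{ab}(k,l)=O(R^{-k-l})$ at a fixed sewing
parameter;
\item[(c)] the gluing rule is \eqref{glue}, with a non-zero constant which also
defines $\Xi$.
\end{enumerate}
We have just verified these for $S^{(g)}_\kappa$ in the new frames. The roles of
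$F$, $\bar h^T$ and $\Xi$ are taken by $PG$, $P\bar h^T$ and
\[
\begin{pmatrix}0&\xi\theta^{-1}I\\ \xi^{-1}\theta I&0\end{pmatrix}=\xi D^\theta P .
\]
Thus $Q$ becomes $PTP$, and \eqref{epsformula} becomes \eqref{rhoformula}.

By \eqref{Gbound}, $T$ is holomorphic in $\log\rho$ for the trace norm. If
$|\kappa|<\half$, then $k_a+l_b-1\ge1-2|\kappa|>0$, so $\|T\|\to0$ as
$\rho\to0$.
\end{proof}

\subsection{The Case $\kappa=-\half$}

When $\phi_{g+1}=1$, the starting kernel in \cite{TZ} is not \eqref{Skappa} but
the limit $\widetilde S=\lim_{\rho\to0}S^{(g+1)}$, for which an expression with
denominator $\vartheta_{1/2}-\theta\vartheta_{-1/2}$ is given. Whenever that
expression is defined, one of $\vartheta_{\pm1/2}$ is non-zero. So Theorem
\ref{Th_rho} already covers this case, with $\kappa=\half$ or $\kappa=-\half$.

To rewrite it in terms of $\widetilde S$, let $o$ be the unique index $(a,k)$
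with $k_a=\half$. The moments $h_o$, $\bar h_o$ and $T_{oo}$ are independent of
$\rho$, and all the others tend to zero with $\rho$. Suppose that the limit
$\widetilde S$ exists locally uniformly. The vector $v=(I-T)^{-1}\bar h^T(y)$
lists the regular coefficients of $S^{(g+1)}(\cdot,y)$, so it stays bounded in
$\ell^2$ by Cauchy's inequality on $|z_a|=r$. Row $o$ of $(I-T)v=\bar h^T(y)$
then gives $(1-T_{oo})v_o\to\bar h_o(y)$. Since $\bar h_o$ has a non-zero
singular part, $T_{oo}\neq1$.

Put $\gamma=\xi D^\theta_{oo}/(1-T_{oo})$. Solving row $o$ for $v_o$ and
substituting removes the index $o$ from \eqref{rhoformula} and makes the
replacements
\begin{align*}
S^{(g)}_\kappa&\mapsto S^{(g)}_\kappa+\gamma h_o\bar h_o,&
h_j&\mapsto h_j+\gamma h_oG_{oj},\\
\bar h_i&\mapsto\bar h_i+\gamma G_{io}\bar h_o,&
G_{ij}&\mapsto G_{ij}+\gamma G_{io}G_{oj},
\end{align*}
for $i,j\ne o$. The last three expressions are the moments of the first, and
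they tend to zero with $\rho$. So the first is $\widetilde S$. Thus
\eqref{rhoformula} holds for $\widetilde S$ and its moments \emph{with the index
$o$ omitted}, and its geometric series converges for small $|\rho|$. This
omission is not mentioned in \cite{TZ}. It matters because the $o$-moments
$h_o/(1-T_{oo})$ and $\bar h_o/(1-T_{oo})$ of $\widetilde S$ are non-zero and
independent of $\rho$.

\subsection{A Handle on a Torus}

The determinant can vanish in this scheme too. Take the torus of Subsection
\ref{Sub_tori} with two fixed disjoint flat disks, $\kappa=0$ and
$\theta\ne\pm1$. Put $\rho^\half=s\mu$ and let $\mu\to0$. By \eqref{kronecker},
all four blocks $G_{ab}$ tend to $s\Pi$ in trace norm. The limit of $T$ has rank
at most one, and
\[
\det(I-T)\longrightarrow1-\xi(\theta^{-1}-\theta)s
\]
uniformly for bounded $s$. Hurwitz's theorem gives a zero with $\rho=O(\mu^2)$.
Hence \cite[Proposition 4.5, Theorem 4.7]{TZ} also require radii which are small
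in terms of the multipliers, and the existence condition in Theorem \ref{Th_rho}
cannot be dropped.

\end{document}
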